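# Noncommutative Self-Dual Supersymmetric Yang-Mills Theory as a Master Theory of Lax Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that noncommutative self-dual $N=4$ supersymmetric Yang-Mills theory in $D=2+2$ generates every system in $D=1+1$ that has a matrix Lax pair with fixed poles on a compact spectral curve of any genus. The gauge (super)group is finite-dimensional, and the Lax pair is recovered from the four-dimensional linear system. Supersymmetries of the reduced system, up to $N=(4,4)$ or $N=(8,0)$, descend from space-time supersymmetries. Examples include the elliptic Landau-Lifshitz equation and noncommutative matrix supersymmetric KdV equations. We also prove that supersymmetric KdV has no such embedding with an ordinary gauge group. As a by-product, noncommutative KP, supersymmetric KP and Davey-Stewartson equations in $D=2+1$ are obtained with gauge matrices of finite size.

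## 1. Introduction

Noncommutative gauge theories describe open strings in background fields [1], and their self-dual sectors remain integrable after the deformation.

Independently, Ward conjectured [2] that many, and perhaps all, integrable equations are reductions of four-dimensional (4D) self-dual Yang-Mills (SDYM) theory or its generalizations. The evidence has been collected model by model, or family by family [3][4]. This is also true of the noncommutative case [5], and of the recent approaches through Sato theory and matrix constraints [6].

The obstacle to a general statement is that the SDYM linear system is of first degree in a parameter on $\mathbb{CP}^1$. A Lax pair may have poles of any order, on a curve of any genus. Higher flows are therefore usually assigned to an SDYM hierarchy [7]. The elliptic Landau-Lifshitz equation has been given a twistor construction of its own [8].

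Supersymmetric KdV (SKdV) equations have been embedded into supersymmetric SDYM (SSDYM) [9], and into SDYM with gauge supergroups [10][11], where the restriction on the degree was again noted. Nishino and Rajpoot [12] formulated noncommutative $N=4$ SSDYM, and proposed it as the master theory of noncommutative supersymmetric integrable models. Their example was a matrix SKdV system. All the gauge fields in that example are proportional to one Grassmann constant, so every commutator vanishes. Only a pair of conservation laws is then embedded, and the linear system does not detect integrability.

In this paper we prove the proposal of [12] for all Lax systems with fixed poles in two dimensions (2D), preserving both the Lax pair and supersymmetry. To our knowledge, the theorem is new even in the commutative and non-supersymmetric case. We state it in section 2, prove it in sections 3 and 4, and give examples in section 5. Section 6 shows that gauge supergroups cannot be avoided. Section 7 treats KP-type systems in three dimensions (3D).

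## 2. Noncommutative $N=4$ SSDYM in 4D and Its Linear System

Throughout, fields are multiplied by

$$f\star g\equiv f\exp(\mathrm i\overleftarrow\partial_\mu\theta^{\mu\nu}\overrightarrow\partial_\nu)\,g\ ,\tag{2.1}$$

and we usually suppress the $\star$. Tensor products are graded. Our gauge groups are complex general linear groups or supergroups, so that no Seiberg-Witten map is needed. As in [12], $\doteq$ denotes equality on solutions of the field equations, and $\stackrel{*}{=}$ denotes an ansatz.

We use chiral superspace, with null coordinates $x^{\alpha\dot\alpha}$ and fermionic coordinates $\eta^{i\dot\alpha}$, where $\alpha=1,2$, $\dot\alpha=0,1$ and $i=1,\dots,4$. Let $M=(\alpha,i)$, with numerical values of $M$ always referring to $\alpha$. Define

$$\nabla_{M\dot\alpha}\equiv\partial_{M\dot\alpha}+\mathcal A_{M\dot\alpha}\ ,\qquad \mathcal L_M(\zeta)\equiv\nabla_{M0}+\zeta\nabla_{M1}\ .\tag{2.2}$$

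The $N=4$ SSDYM equations are equivalent to [13]

$$[\mathcal L_M(\zeta),\mathcal L_N(\zeta)\}\doteq0\qquad\text{for all }\zeta\ .\tag{2.3}$$

The gauge field, the gaugino and the six scalars are the $\eta=0$ parts of $\mathcal A_{\alpha\dot\alpha}$, $[\nabla_{i0},\nabla_{\alpha1}]$ and $\{\nabla_{i0},\nabla_{j1}\}$. The other spinor and the tensor field arise from further fermionic derivatives. Their component equations, which are those of [12], follow from Bianchi identities. This derivation uses only associativity, so it holds for $\star$ products of supermatrices.

The sixteen supercharges are $\partial_{i\dot\alpha}$ and $\eta^{i\dot\alpha}\partial_{\alpha\dot\alpha}$, acting on the connection as Lie derivatives. For constant $e,\gamma$ and odd parameters $\epsilon^a$, we will need

$$\mathcal Q_a\equiv e_a^i\,\partial_{i0}+\gamma^\alpha_{ai}\,\eta^{i\dot\alpha}\partial_{\alpha\dot\alpha}\ ,\tag{2.4a}$$

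$$\delta^{(4)}_\epsilon\mathcal A_{\alpha\dot\alpha}=\epsilon^a\mathcal Q_a\mathcal A_{\alpha\dot\alpha}\ ,\qquad
\delta^{(4)}_\epsilon\mathcal A_{i\dot\alpha}=\epsilon^a\mathcal Q_a\mathcal A_{i\dot\alpha}-\epsilon^a\gamma^\beta_{ai}\mathcal A_{\beta\dot\alpha}\ .\tag{2.4b}$$

We next specify the systems to be generated. A *Lax system* in the coordinates $(x^\alpha)=(x,t)$, commutative or not, is a system of field equations equivalent to

$$[\partial_1+U_1(P),\,\partial_2+U_2(P)]\doteq0\quad\text{for all }P\in\Sigma\ ,\qquad U_\alpha(P)=\sum_r h_r(P)\,U_{\alpha r}\ .\tag{2.5}$$

Here $\Sigma$ is a compact connected Riemann surface of genus $g$. The $h_r$ are finitely many fixed meromorphic functions, with poles bounded by an effective divisor of degree $d_0$. The $U_{\alpha r}$ are even $(m_0|m_1)$ supermatrices built from the fields and their derivatives, with no explicit coordinate dependence.

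The system has $(N_+,N_-)$ *supersymmetry* if there are $\nu\equiv N_++N_-$ odd derivations $\delta_a$ of such expressions, which commute with $\partial_\alpha$, preserve the field equations, and satisfy

$$\{\delta_a,\delta_b\}\doteq2\Gamma^\alpha_{ab}\partial_\alpha\ ,\qquad\Gamma^\alpha_{ab}=\delta_{ab}\,v_a^\alpha\ .\tag{2.6}$$

Here $N_\pm$ of the vectors $v_a$ equal $v_\pm$, for two independent constant vectors $v_\pm$. We do not assume that the Lax pair itself is supersymmetric.

We require an embedding to give $\mathcal A_{M\dot\alpha}$ locally in terms of the 2D fields, with the following properties.

**(i)** Eq. (2.3) holds if and only if the 2D field equations hold.

**(ii)** For all but finitely many $\zeta$, a constant change of basis makes the reduced operators $\mathcal L_\alpha(\zeta)|_{\eta=0}$ block-triangular. The diagonal blocks are the given operators $\partial_\alpha+U_\alpha(P)$, and all but finitely many $P\in\Sigma$ occur as $\zeta$ varies.

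**(iii)** On solutions, each 2D supersymmetry equals a 4D supersymmetry up to a gauge transformation.

Property (ii) excludes embeddings that merely encode conservation laws. With $d\equiv\max(d_0,2g,1)$, our main result is as follows.

*Every Lax system has an embedding into noncommutative $N=4$ SSDYM with properties (i) and (ii), for the gauge group $GL(dm_0|dm_1)$. If it has $(N_+,N_-)$ supersymmetry with $\nu\ge1$ and*

$$\lceil N_+/2\rceil+\lceil N_-/2\rceil\le4\ ,\tag{2.7}$$

*then it has an embedding with properties (i), (ii) and (iii), for the gauge group $GL(R|R)$ with $R=2^{\nu-1}d\,(m_0+m_1)$.*

## 3. Dimensional Reduction into 2D for Arbitrary Spectral Curves

In this section we set $\mathcal A_{i\dot\alpha}\stackrel{*}{=}0$, and let $\mathcal A_{\alpha\dot\alpha}\stackrel{*}{=}A_{\alpha\dot\alpha}$ depend only on $x^\alpha\equiv x^{\alpha0}$. Any $\theta^{\mu\nu}$ extending the 2D one is allowed. Eq. (2.3) becomes

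$$[\partial_1+A_{10}+\zeta A_{11},\ \partial_2+A_{20}+\zeta A_{21}]\doteq0\ .\tag{3.1}$$

This is the null reduction of [3][12], before gauge fixing. We show that it contains every Lax system.

The mechanism is visible for Lax pairs polynomial in $\lambda$, of degree at most $d$. Replace $\lambda$ by the $d\times d$ matrix

$$\Lambda\equiv E_{21}+E_{32}+\dots+E_{d,d-1}+\zeta E_{1d}\ ,\qquad\Lambda^d=\zeta I\ ,\tag{3.2}$$

where the $E_{jk}$ are matrix units. Each of $I,\Lambda,\dots,\Lambda^d$ has degree at most one in $\zeta$. Diagonalizing $\Lambda$ returns the original pair at the $d$ roots of $\lambda^d=\zeta$.

For general $\Sigma$, we replace (3.2) by the direct image of a line bundle under a covering $\Sigma\to\mathbb{CP}^1$. This device is known from determinantal representations and Ulrich bundles [14]. A similar decomposition of elliptic functions was used for compatible Lie brackets in [15]. We derive what is needed.

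For a divisor $E$, let $H^0(E)$ be the space of meromorphic functions $s$ with $(s)+E\ge0$. Enlarge the pole divisor of (2.5) to an effective divisor $\Delta$ of degree $d$. Since $d\ge2g$, it has no base points, so some function $f$ has exactly $\Delta$ as its polar divisor.

Next choose $E$ of degree $g-1$ with $H^0(E)=0$. For $g=0$ any such $E$ will do. For $g\ge1$ it exists because the effective classes of degree $g-1$ form a $(g-1)$-dimensional subset of a $g$-dimensional torus. The Riemann-Roch theorem gives $H^1(E)=0$. Hence $H^1(E+k\Delta)=0$ and

$$\dim H^0(E+k\Delta)=kd\qquad(k\ge0)\ .\tag{3.3}$$

Let $s_1,\dots,s_d$ be a basis of $H\equiv H^0(E+\Delta)$. We claim that

$$H^0(E+2\Delta)=H\oplus fH\ .\tag{3.4}$$

Suppose that $s+f\tilde s=0$ with $s,\tilde s\in H$. At the points of $\Delta$, the expression $\tilde s=-s/f$ shows that $(\tilde s)+E\ge0$. Elsewhere the same inequality follows from $\tilde s\in H$. Thus $\tilde s\in H^0(E)=0$, the sum is direct, and (3.3) proves (3.4).

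For $h\in H^0(\Delta)$, the product $hs_j$ lies in $H^0(E+2\Delta)$. There are therefore unique constant $d\times d$ matrices $\rho_0(h)$ and $\rho_1(h)$ with

$$h\,s_j=\sum_l s_l\,\big[\rho_0(h)+f\rho_1(h)\big]_{lj}\ .\tag{3.5}$$

Our ansatz is

$$A_{\alpha\dot\alpha}\stackrel{*}{=}\sum_r\rho_{\dot\alpha}(h_r)\otimes U_{\alpha r}\ .\tag{3.6}$$

To confirm it, note that for all but finitely many $\zeta$, the fibre $f^{-1}(\zeta)$ consists of $d$ distinct points $P_1,\dots,P_d$ outside the support of $E$. The matrix $T_{kj}\equiv s_j(P_k)$ is then invertible. Indeed, if $s\in H$ vanishes at every $P_k$, then $s/(f-\zeta)\in H^0(E)=0$. Evaluating (3.5) at the $P_k$ gives

$$T\,\big(\partial_\alpha+A_{\alpha0}+\zeta A_{\alpha1}\big)\,T^{-1}=\bigoplus_{k=1}^d\big(\partial_\alpha+U_\alpha(P_k)\big)\ .\tag{3.7}$$

Since $T$ is constant, the $\star$ product does not affect this computation. Eq. (3.7) is property (ii). It also shows that (3.1) and (2.5) are equivalent outside finite sets of parameter values. Both curvatures are meromorphic in their parameters, so (i) follows. This proves the first half of the main result.

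## 4. Descent of Supersymmetry from 4D into 2D

The supercharges (2.4a) realize the algebra (2.6), with the usual sign reversal between variations and generators, when

$$e_a^i\gamma^\alpha_{bi}+e_b^i\gamma^\alpha_{ai}=-2\Gamma^\alpha_{ab}\ .\tag{4.1}$$

This can be solved whenever (2.7) holds. Group the $\delta_a$ of each chirality into pairs, with at most one left over, and give each group its own value of $i$. For a pair $(a,b)$ with common vector $v$, take

$$e_a^i=1\ ,\quad e_b^i=\mathrm i\ ,\quad\gamma_{ai}=-v\ ,\quad\gamma_{bi}=\mathrm i\,v\ .\tag{4.2}$$

For an unpaired $a$, take $e^i_a=1$ and $\gamma_{ai}=-v_a$. All other entries vanish.

Conversely, (4.1) implies (2.7). The kernel of $e:\mathbb C^\nu\to\mathbb C^4$ has dimension at least $\nu-4$. It is isotropic for the quadratic forms of both chiralities, so its dimension is at most $\lfloor N_+/2\rfloor+\lfloor N_-/2\rfloor$. The remaining supercharges $\partial_{i1}$ do not help, because they only produce $\partial_{\alpha1}$. Thus (2.7) is the exact range of 2D algebras available in this reduction.

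We now use the standard construction of superfields, but put the 2D Grassmann coordinates into the gauge algebra. Let $\sigma^a$ act by left multiplication on the Grassmann algebra with $\nu$ generators. Then $\sigma^a$ and $\partial/\partial\sigma^a$ are constant odd matrices of size $(2^{\nu-1}|2^{\nu-1})$. Starting from (3.6), define

$$\hat A_{\alpha\dot\alpha}(x,\sigma)\equiv e^{Y}A_{\alpha\dot\alpha}(x)\ ,\qquad Y\equiv\sigma^a\delta_a\ .\tag{4.3}$$

For $\delta_\epsilon\equiv\epsilon^a\delta_a$, eq. (2.6) gives $[Y,\delta_\epsilon]\doteq2\epsilon^a\sigma^b\Gamma^\alpha_{ab}\partial_\alpha$, which commutes with $Y$. Therefore $\epsilon^a\,\partial e^Y/\partial\sigma^a\doteq(\delta_\epsilon+\frac12[Y,\delta_\epsilon])e^Y$, or

$$\delta_\epsilon\hat A\doteq\epsilon^a\Big(\frac{\partial}{\partial\sigma^a}-\Gamma^\alpha_{ab}\sigma^b\partial_\alpha\Big)\hat A\ .\tag{4.4}$$

Our ansätze for the 4D superfields are

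$$\mathcal A_{\alpha\dot\alpha}\stackrel{*}{=}\hat A_{\alpha\dot\alpha}(X,\sigma)\ ,\qquad\mathcal A_{i\dot\alpha}\stackrel{*}{=}\omega^\beta_i\,\hat A_{\beta\dot\alpha}(X,\sigma)\ ,\tag{4.5a}$$

$$\omega_i^\alpha\equiv\gamma^\alpha_{bi}\sigma^b\ ,\qquad X^\alpha\equiv x^\alpha+\big(\eta^{i0}-\tfrac12e^i_a\sigma^a\big)\,\omega_i^\alpha\ .\tag{4.5b}$$

Functions of $X$ are defined by their terminating Taylor series about $x$, so these expressions are local. They are supermatrices of size $(R|R)$.

We first confirm (i). Write

$$\mathcal L_i=K_i+\omega_i^\beta\mathcal L_\beta\ ,\qquad K_i\equiv(\partial_{i0}-\omega^\beta_i\partial_{\beta0})+\zeta(\partial_{i1}-\omega^\beta_i\partial_{\beta1})\ .\tag{4.6}$$

The $K_i$ annihilate $X$ and $\sigma$. Hence they commute with the $\mathcal L_\alpha$, and anticommute with each other and with the $\omega$'s. The $\omega$'s also commute with the $\mathcal L_\alpha$. It follows that

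$$[\mathcal L_i,\mathcal L_\beta]=\omega_i^\alpha[\mathcal L_\alpha,\mathcal L_\beta]\ ,\qquad\{\mathcal L_i,\mathcal L_j\}=\omega_i^\alpha\omega_j^\beta[\mathcal L_\alpha,\mathcal L_\beta]\ .\tag{4.7}$$

Both $e^Y$ and the shift $x\to X$ preserve $\star$ products and commute with $\partial_\alpha$. Thus $[\mathcal L_1,\mathcal L_2]$ is obtained by applying them to the left side of (3.1). It vanishes on solutions, because the $\delta_a$ preserve the field equations. Conversely, its term independent of $\sigma$ and $\eta$ is the left side of (3.1) itself. This proves (i).

For (ii), order the monomials of the Grassmann algebra by degree. All the $\sigma^a$ are then strictly triangular. The diagonal blocks of $\mathcal L_\alpha|_{\eta=0}$ are copies of the operators in (3.1), with reversed grading for odd monomials, and (3.7) applies.

For (iii), we compute from (4.5b)

$$\mathcal Q_aX^\alpha=e^i_a\gamma^\alpha_{bi}\sigma^b+\gamma^\alpha_{ai}\eta^{i0}\ ,\qquad
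\frac{\partial X^\alpha}{\partial\sigma^a}=-\gamma^\alpha_{ai}\eta^{i0}-\tfrac12\big(e^i_a\gamma^\alpha_{bi}-e^i_b\gamma^\alpha_{ai}\big)\sigma^b\ .\tag{4.8}$$

By (4.1), their sum is $-\Gamma^\alpha_{ab}\sigma^b$. The chain rule and (4.4) then give

$$\delta_\epsilon\mathcal A_{\alpha\dot\alpha}\doteq\epsilon^a\Big(\mathcal Q_a+\frac{\partial}{\partial\sigma^a}\Big)\mathcal A_{\alpha\dot\alpha}\ .\tag{4.9}$$

When the same operator acts on $\mathcal A_{i\dot\alpha}$, it also differentiates the factor $\omega_i^\beta$, producing $\epsilon^a\gamma^\beta_{ai}\mathcal A_{\beta\dot\alpha}$. This cancels the last term of (2.4b). Consequently

$$\delta_\epsilon\mathcal A_{M\dot\alpha}\doteq\delta^{(4)}_\epsilon\mathcal A_{M\dot\alpha}+\Big[\epsilon^a\frac{\partial}{\partial\sigma^a},\ \mathcal A_{M\dot\alpha}\Big]\ .\tag{4.10}$$

The last term is a constant gauge transformation, so the proof is complete.

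These constant gauge transformations commute with each other, so the translations in (2.6) come entirely from the 4D supercharges. For $\nu\le4$, we may instead take $e^i_a=\delta^i_a$ and $\gamma_{ai}=-\Gamma_{ai}$. Conjugation by $\exp(\eta^{a0}\partial/\partial\sigma^a)$ then removes the last term of (4.10).

The gaugino and scalars of (4.5) are the field strength $[\nabla_{\alpha0},\nabla_{\beta1}]$ contracted with one and two $\omega$'s. They carry no independent degrees of freedom, and the 2D fermions reside in the gauge field. Section 6 shows that an odd part of the gauge field is unavoidable for SKdV.

## 5. Embedding Landau-Lifshitz and Noncommutative Matrix SKdV Equations in 2D

Our first example is the commutative Landau-Lifshitz equation with full anisotropy,

$$\dot{\mathbf S}\doteq\mathbf S\times\mathbf S''+\mathbf S\times J\mathbf S\ ,\qquad\mathbf S^2=1\ ,\qquad J=\mathrm{diag}(J_1,J_2,J_3)\ ,\tag{5.1}$$

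with distinct $J_a$. Primes and dots denote $\partial_x$ and $\partial_t$. The Lax pair [16] is

$$U_1=\sum_aw_aS_a\tau_a\ ,\qquad U_2=\sum_a\Big[w_a(\mathbf S\times\mathbf S')_a+\frac{w_1w_2w_3}{w_a}S_a\Big]\tau_a\ ,\tag{5.2}$$

where the $\tau_a$ are $2\times2$ matrices with $[\tau_a,\tau_b]=\epsilon_{abc}\tau_c$. It is defined on the elliptic curve

$$w_1^2+J_1=w_2^2+J_2=w_3^2+J_3\equiv f\ .\tag{5.3}$$

The $w_a$ have simple poles at the four points at infinity, and $f$ has double poles there. Thus $f$ can serve as the function of section 3, with $d=8$. Eq. (3.6) exhibits (5.1), together with its elliptic Lax pair, as a reduction of $GL(16,\mathbb C)$ SDYM.

Our second example is the noncommutative matrix form of the Manin-Radul Lax equation [17]. Let $D\equiv\partial_\vartheta+\vartheta\partial_x$, and let $\Phi$ and $W$ be odd and even $n\times n$ superfields. Put

$$a\equiv\Phi D+W\ ,\qquad L\equiv\partial_x^2+a\ ,\qquad B\equiv4\partial_x^3+6a\,\partial_x+3a'-\tfrac32\Phi^2\ ,\tag{5.4}$$

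where $a'\equiv[\partial_x,a]$. Direct expansion gives

$$[B,L]=a'''+3(a^2)'+\tfrac32[L,\Phi^2]\ ,\tag{5.5a}$$

$$a^2=-\Phi^2\partial_x+\big(\Phi(D\Phi)+\Phi W+W\Phi\big)D+\Phi(DW)+W^2\ .\tag{5.5b}$$

The terms proportional to $\partial_x$ cancel in (5.5a). Hence $\dot L\doteq[B,L]$ is equivalent to

$$\dot\Phi\doteq\Phi'''+3\big(\Phi\star D\Phi+\Phi\star W+W\star\Phi\big)'\ ,\tag{5.6a}$$

$$\dot W\doteq W'''+3\big(W_\star^2+\Phi\star DW\big)'+\tfrac32\Big((\Phi_\star^2)''+\Phi\star D(\Phi_\star^2)+[W,\Phi_\star^2]_\star\Big)\ .\tag{5.6b}$$

These equations have manifest $N=(1,0)$ supersymmetry.

The operator $L$ is monic of order four in $D$. Therefore $L\psi=\lambda\psi$ and $\dot\psi=B\psi$ close on $(\psi,D\psi,\psi',D\psi')|_{\vartheta=0}$. This gives a Lax pair of size $(2n|2n)$ and of degree two in $\lambda$. Its compatibility condition says that $(\dot L-[B,L])\psi$ and its $D$-derivative vanish at $\vartheta=0$, which is (5.6).

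Let $A_{\alpha\dot\alpha}$ be obtained from this pair by (3.2) with $d=2$, and let $\delta$ be the supersymmetry, with $\delta^2=\partial_x$. Then (4.5) reads

$$\mathcal A_{\alpha\dot\alpha}\stackrel{*}{=}A_{\alpha\dot\alpha}+\sigma\,\delta A_{\alpha\dot\alpha}-\eta\sigma A'_{\alpha\dot\alpha}\ ,\tag{5.7}$$

where $\eta$ is $\eta^{i0}$ for the single value of $i$ in use. The corresponding fermionic potential is $-\sigma A_{1\dot\alpha}$. This embeds (5.6) into $GL(8n|8n)$ SSDYM with all of (i), (ii) and (iii).

For $n=1$ and $\theta^{\mu\nu}=0$, we have $\Phi^2=0$, so $W=0$ is consistent. With $\Phi=\xi+\vartheta u$, we recover the usual SKdV equations [17]

$$\dot u\doteq u'''+6uu'-3\xi\xi''\ ,\qquad\dot\xi\doteq\xi'''+3(u\xi)'\ .\tag{5.8}$$

The matrix system in [12] is instead the symmetrized one, $\dot\Phi\doteq\Phi'''+\frac32(\Phi\star D\Phi+D\Phi\star\Phi)'$. For $n\ge2$ it has the static solutions

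$$u=-\frac{2E_{11}}{(x-x_0)^2}\ ,\qquad\xi=\epsilon\,(x-x_0)^{(1\pm\sqrt{13})/2}E_{12}\ .\tag{5.9}$$

Here $u$ solves static KdV, the fermion bilinears vanish, and $\xi''+\frac32u\xi=0$. The movable irrational branch point violates the Painlevé property. We know of no Lax pair for that system containing the Schrödinger problem, which is why we use (5.6).

## 6. Necessity of Gauge Supergroups

It was suggested in [12] that space-time supersymmetry can take the place of a gauge supergroup. We show that this fails for (5.8), once the linear system has to be preserved.

With an ordinary gauge group and no Grassmann constants, the entries of $A_{\alpha\dot\alpha}$ are even in $\xi$. On the other hand, the Lax pair of (5.8) contains, at $\xi=0$, the Schrödinger problem

$$\partial_x+S\ ,\qquad S\equiv\begin{pmatrix}0&-1\\u-\lambda&0\end{pmatrix}\ .\tag{6.1}$$

Let $\mathbb K$ be the field of germs of meromorphic functions of finitely many of $x,t,u,u',\dots$. The following statement rules out property (ii), for any rank and any number of derivatives.

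*Let $U,V$ be ordinary $r\times r$ matrices, whose entries are even polynomials in $\xi,\xi',\dots$ with coefficients in $\mathbb K$. Suppose that $[\partial_x+U,\partial_t+V]\doteq0$ by (5.8). Then no gauge transformation in $GL(r,\mathbb K)$ makes $U|_{\xi=0}$ block-triangular with a diagonal block $S+sI$, for any $\lambda\in\mathbb C$ and $s\in\mathbb K$.*

Our argument uses Marvan's characteristic element [18]. Gauge transformations preserve the hypotheses, so suppose that $U|_{\xi=0}$ already has this form. Write $\nabla\equiv\partial_x+[U,\cdot\,]$ and $\nabla_t\equiv\partial_t+[V,\cdot\,]$. These commute on solutions.

Let $(v,\kappa)=(\delta u,\delta\xi)$ satisfy the linearization of (5.8),

$$\dot v=v'''+6(uv)'-3\kappa\xi''+3\kappa''\xi\ ,\qquad\dot\kappa=\kappa'''+3(u\kappa+v\xi)'\ .\tag{6.2}$$

Integration by parts defines an even matrix $C$ and an odd matrix $\Xi$ through

$$\delta U=vC+\kappa\,\Xi+\nabla(\cdots)\ ,\qquad C=\sum_j(-\nabla)^j\frac{\partial U}{\partial u^{(j)}}\ .\tag{6.3}$$

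The linearized zero-curvature condition is $\nabla_t\delta U=\nabla\delta V$. Hence $\nabla_t(vC+\kappa\Xi)$ is a total $\nabla$-derivative.

Substitute (6.2) and integrate by parts again. The result has the form $vC_1+\kappa\Xi_1=\nabla Z$, with $Z$ linear in $v,\kappa$ and their derivatives. A nonzero $Z$ would produce a derivative of $v$ or $\kappa$ on the right, so $Z=0$. The equation $\Xi_1=0$ is

$$\nabla_t\Xi-\nabla^3\Xi-3u\nabla\Xi+6\xi'\nabla C+3\xi\nabla^2C=0\ .\tag{6.4}$$

We now keep the terms linear in $\xi$. Since $U$ and $V$ are even, we can evaluate $\nabla,\nabla_t$ and $C$ at $\xi=0$, and put $\Xi=\sum_j\xi^{(j)}c_j$ with $c_j\in\mathrm{Mat}_r(\mathbb K)$. This is the step that fails for a supergroup.

Define $\mathcal N_0\equiv0$, and let $\mathcal N_{k+1}$ be the $\mathbb K$-span of all $G\in\mathrm{Mat}_r(\mathbb K)$ with $\nabla G\in\mathcal N_k$. By induction, these spaces increase and are preserved by $\nabla$ and $\nabla_t$. They stabilize at a space $\mathcal N$ with the property

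$$\nabla G\in\mathcal N\ \Longrightarrow\ G\in\mathcal N\ .\tag{6.5}$$

Suppose that some $c_j$ lies outside $\mathcal N$, and let $l$ be the largest such index. Consider (6.4) modulo $\mathcal N$. The terms $\xi^{(j+3)}c_j$ cancel between $\nabla_t\Xi$ and $\nabla^3\Xi$. The coefficient of $\xi^{(l+2)}$ is then $-3\nabla c_l$. By (6.5), $c_l\in\mathcal N$, which is a contradiction.

Thus all the $c_j$ lie in $\mathcal N$. The coefficient of $\xi'$ in (6.4) now gives $\nabla C\in\mathcal N$, and so $C\in\mathcal N$.

By (6.3), $C$ is block-triangular. On block-triangular matrices, let $\pi$ take the traceless part of the distinguished block. It intertwines $\nabla$ with $\partial_x+[S,\cdot\,]$, and $\pi(C)=E_{21}\ne0$.

Each $\mathcal N_{k+1}/\mathcal N_k$ has a basis of covariantly constant elements. By the Jordan-Hölder theorem, every nonzero subquotient of $(\mathcal N,\nabla)$ therefore contains a nonzero covariantly constant element. Applying this to the image under $\pi$ of the block-triangular part of $\mathcal N$, we obtain a traceless $G\neq0$ with $G'+[S,G]=0$.

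The entry $b\equiv G_{12}$ determines $G$, since $G_{11}=-b'/2$ and $G_{21}=-b''/2-(u-\lambda)b$. It satisfies

$$b'''+4(u-\lambda)b'+2u'b=0\ .\tag{6.6}$$

If $u^{(j)}$ were the highest derivative occurring in $b$, with $j\ge0$, then only $b'''$ would contain $u^{(j+3)}$. So $b$ depends on $x,t$ alone, and the coefficient of $u'$ gives $b=0$. Hence $G=0$, and this contradiction proves the statement.

## 7. Embedding Noncommutative KP Systems in 3D

KP-type systems have the form

$$[\partial_y-L,\ \partial_t-B]\doteq0\ ,\tag{7.1}$$

where $L$ and $B$ are differential operators in $x$, with (super)matrix coefficients depending on $(x,y,t)$. They have been obtained from SDYM with an infinite-dimensional gauge algebra of differential operators [5][7]. They have also been formulated with Moyal brackets and noncommutative minitwistor spaces [19]. We combine these ideas, letting the noncommutativity of the 4D space-time supply the differential operators.

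Allow any noncommutativity among $(x,y,t)$. Add a coordinate $z$, with $\theta^{zx}\ne0$ and $\theta^{zy}=\theta^{zt}=0$. Then $p\equiv z/(2\mathrm i\theta^{zx})$ satisfies $[p,F]_\star=\partial_xF$. The substitution $\partial_x\to p+\lambda$ is therefore an injective homomorphism from differential operators to the 4D $\star$ algebra.

Let $U(\lambda)$ and $V(\lambda)$ be the images of $-L$ and $-B$, plus any polynomials in $\lambda$ with constant scalar coefficients. *Suppose that, for some $c\ne0$ and $d\ge1$, both $U$ and $V-c\lambda^dU$ have degree at most $d$. Then (7.1) is equivalent to noncommutative SDYM under an ansatz whose matrices are $d$ times as large as those of $L$.*

To confirm this, use (3.2) with $\zeta$ replaced by $\zeta/c$, so that $c\Lambda^d=\zeta I$. Let $R_F$ denote right $\star$ multiplication by $F$, and take

$$\mathcal L_1\stackrel{*}{=}\partial_y+U(\Lambda)+\mathrm iR_x-\zeta R_p\ ,\tag{7.2a}$$

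$$\mathcal L_2\stackrel{*}{=}\partial_t+V(\Lambda)-\zeta\big(\partial_y+U(\Lambda)\big)\ .\tag{7.2b}$$

Both operators have degree one in $\zeta$. Since

$$R_p=p\star{}-\partial_x\ ,\qquad\mathrm iR_x=\mathrm i\,x\star{}+2\theta^{x\mu}\partial_\mu\ ,\tag{7.3}$$

they are of the form (2.2), with

$$\partial_{10}=\partial_y+2\theta^{x\mu}\partial_\mu\ ,\quad\partial_{11}=\partial_x\ ,\quad\partial_{20}=\partial_t\ ,\quad\partial_{21}=-\partial_y\ .\tag{7.4}$$

These constant real vectors are independent, because $\theta^{xz}\neq0$. They form a null frame for a flat metric of signature $(2,2)$.

The operators $R_x$ and $R_p$ commute with $\partial_y$, $\partial_t$ and all left multiplications. Hence

$$[\mathcal L_1,\mathcal L_2]=[\partial_y+U(\Lambda),\ \partial_t+V(\Lambda)]\ .\tag{7.5}$$

Diagonalizing $\Lambda$ shows that this vanishes exactly when (7.1) holds. Setting the superpartners to zero gives a solution of (2.3).

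The hypothesis holds for all pairs

$$L=\partial_x^2+q\,\partial_x+\cdots\ ,\qquad B=\partial_x^k+\tfrac k2\,q\,\partial_x^{k-1}+\cdots\qquad(k\ge3)\ .\tag{7.6}$$

After the scalars $\lambda^2$ and $\lambda^k$ are added, $U$ and $V$ begin with $-\lambda(2p+q)$ and $-\frac k2\lambda^{k-1}(2p+q)$. We can therefore take $d=k-2$ and $c=k/2$.

This covers the equation in $(x,y,t_k)$ of the matrix KP and modified KP hierarchies, for every $k\ge3$. It also covers the corresponding even Manin-Radul flows, where $D$ is written as a matrix on components and $q=\Phi\vartheta$. The Davey-Stewartson pair $L=J\partial_x+\cdots$, $B=cJ\partial_x^2+\cdots$, with constant $J$, is covered with $d=1$.

In particular, the scalar KP equation, with $L=\partial_x^2+u$, is obtained with gauge group $GL(1)$. The resulting field is not pure gauge, since $[\nabla_{10},\nabla_{11}]=-\frac43u'-\mathrm i$.

## 8. Concluding Remarks

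In this paper, we have shown that noncommutative $N=4$ SSDYM is a master theory for all 2D Lax systems with fixed poles. Neither the order of the poles nor the genus of the spectral curve is an obstruction, as both can be traded for a finite increase in the rank of the gauge group. Supersymmetry descends from 4D throughout the range (2.7), which is the largest possible for this reduction.

Compared with [12], a single example has been replaced by a general theorem, and the Lax pair is retained. The price is a gauge supergroup, and section 6 shows that this price must be paid already for the commutative SKdV equations.

The result has definite limits. By a reduction in 2D we mean translation invariance together with an ansatz for the potentials, as in [5][12]. We have not shown that each ansatz amounts to a choice of gauge and of integration constants. We have not minimized the gauge groups or classified their real forms. Lax pairs with moving poles or non-isospectral parameters are not covered. In 3D we have treated only the class of section 7, where the potentials depend explicitly on $x$ and $z$, and we do not claim property (iii) there.

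These remaining cases are natural directions for further work. It would also be interesting to compare the direct image in section 3 with the elliptic twistor construction of [8].

## References

[1] N. Seiberg and E. Witten, JHEP 09 (1999) 032.

[2] R.S. Ward, Phil. Trans. R. Soc. Lond. A315 (1985) 451.

[3] L.J. Mason and G.A.J. Sparling, Phys. Lett. A137 (1989) 29; L.J. Mason and N.M.J. Woodhouse, *Integrability, Self-Duality, and Twistor Theory* (Oxford, 1996).

[4] F. Guil and M. Mañas, hep-th/9307021.

[5] M. Hamanaka, hep-th/0507112; hep-th/0601209.

[6] S. Li and D.-j. Zhang, arXiv:2608.25647; S. Li, K. Maruno and D.-j. Zhang, arXiv:2603.23060; arXiv:2610.22753.

[7] M.J. Ablowitz, S. Chakravarty and L.A. Takhtajan, Commun. Math. Phys. 158 (1993) 289.

[8] A.L. Carey, K.C. Hannabuss, L.J. Mason and M.A. Singer, Commun. Math. Phys. 154 (1993) 25.

[9] S.J. Gates, Jr. and H. Nishino, Phys. Lett. B299 (1993) 255.

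[10] A. Das and C.A.P. Galvão, hep-th/9211014.

[11] J. LaChapelle and M. Legaré, hep-th/9804112; M. Legaré, hep-th/0012077.

[12] H. Nishino and S. Rajpoot, hep-th/0306290.

[13] W. Siegel, Phys. Rev. D46 (1992) R3235; C. Devchand and V. Ogievetsky, Nucl. Phys. B481 (1996) 188; O. Lechtenfeld and A.D. Popov, arXiv:0704.0530, section 2.2.

[14] A. Beauville, Michigan Math. J. 48 (2000) 39; D. Eisenbud and F.-O. Schreyer, J. Amer. Math. Soc. 16 (2003) 537.

[15] A.V. Odesskii and V.V. Sokolov, J. Math. Phys. 47 (2006) 013506.

[16] E.K. Sklyanin, preprint LOMI E-3-79 (1979).

[17] Yu.I. Manin and A.O. Radul, Commun. Math. Phys. 98 (1985) 65; P. Mathieu, J. Math. Phys. 29 (1988) 2499.

[18] M. Marvan, in *Differential Geometry and Its Applications* (Opava, 1992), p. 103. For the graded setting, see A.V. Kiselev and A.O. Krutov, arXiv:1301.7143.

[19] I.A.B. Strachan, hep-th/9410048; R. Bittleston, S. Heuveline, S. Raghavendran and D. Skinner, arXiv:2509.20643.
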